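# Fokker-Planck Forever: Resumming All the Logarithms of De Sitter Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading secular logarithms of a light scalar in De Sitter space sum to Starobinsky's Fokker-Planck equation. Subleading logarithms are usually described by a Kramers-Moyal equation with ever higher derivatives, which is known fully at next-to-leading order and in part at the order after. We show that the higher derivatives are never needed. To all logarithmic orders, one- and two-point functions of polynomials in the field are resummed by a second-order Fokker-Planck equation. Its equilibrium is the distribution of the zero mode on the Euclidean sphere, and its only other ingredient is a field-dependent diffusion coefficient. It follows that every subleading tower of logarithms stays subleading at all times. We compute the diffusion coefficient in closed form, for a general polynomial potential, through next-to-next-to-next-to-leading order. Each of its coefficients is checked against anomalous dimensions in the massive theory.

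## I. Introduction

A light scalar in De Sitter (DS) space is weakly coupled only for a while. Each e-fold gives the field another kick, and in $\lambda\phi^4$ theory fixed-order perturbation theory fails after about $\lambda^{-1/2}$ of them. Stochastic inflation [1,2] replaces it with a Fokker-Planck equation. Baumgart and Sundrum [3] gave this a diagrammatic basis: a graph with $P$ propagators carries at most $P$ logarithms of the scale factor, and these leading logs (LL) sum to Starobinsky's equation. They left open whether the subleading logs resum and remain subleading, and they expected that a different formalism would be required.

Much has been learned since. The next-to-leading (NLL) corrections were found in [4,5]. All-orders arguments for Markovian evolution were given in the static patch [5] and in Soft De Sitter Effective Theory [6,7]. They lead to a Kramers-Moyal equation, with derivatives of unbounded order in the field. A third-derivative term was obtained at NNLL in [7], and a two-loop correction to the diffusion term, of the same order, was added in [8]. Open-system treatments appear in [9]. To our knowledge the NNLL corrections have so far been obtained only in part (*cf.* the summary in [10]), and N³LL has not been reached.

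Here we show that, in a suitable basis of operators, the evolution to all orders is

$$\partial_t\,p=\partial_x\Big[D(x)\big(\partial_x+U'(x)\big)\,p\Big].\tag{1}$$

The variable $x$ is the field in units of $H/\sqrt{8\pi^2}$, $t$ counts e-folds, and $e^{-U}$ is the distribution of the zero mode on the sphere. We then compute $D$ through N³LL, with the result in Eq. (19). This completes NNLL and goes one order further. The calculation is short because the constant and single-log terms of a two-point function determine everything, and because all the ultraviolet divergences that matter are absorbed in $U$.

Several of our tools are borrowed. The zero-mode expansion on the sphere is due to [11], and was resummed at large $N$ in [12]. Our proof of exponentiation adapts Mirbabayi's clustering argument [5] to the sphere, using the old relation between the one-dimensional Coulomb gas and diffusion [13]. The removal of higher derivatives is a normal-form argument of Birkhoff type.

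Section II sets up the expansion, and Section III proves the all-orders statement. Section IV draws the consequence for late times, Section V computes $D$, and Section VI discusses the scope of the results. The appendices contain the integrals, the checks, and a change of scheme.

The closest recent work is that of Beneke and Sanfilippo [10]. They matched the leading logs of the sphere two-point function to stochastic inflation for graphs with up to five lines. Our theorem extends that agreement to all graphs and all logs. We also use their method of acting on graphs with the Laplacian.

## II. The Light Scalar on the Sphere

We set $H=1$ and define $\varphi=\sqrt{8\pi^2}\,\phi$ and $U_0=8\pi^2V/3$. With $\int$ denoting the average over the unit four-sphere,

$$S=\int\Big[\tfrac16(\nabla\varphi)^2+U_0(\varphi)\Big],\qquad \varphi=x+\chi,\qquad \int\chi=0 .\tag{2}$$

Two-point functions depend on $z=\sin^2(\vartheta/2)$, where $\vartheta$ is the geodesic angle. Superhorizon separations in the DS-invariant state are reached by continuing to $z\gg1$. The $\chi$ propagator has harmonic coefficients $\widehat G=1/\sigma$ for $\ell\ge1$, where $\sigma=\ell(\ell+3)/3$. In position space,

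$$G=\frac1{2z}-L,\qquad L\equiv\log z+\frac73,\qquad -\tfrac13\nabla^2G=\delta-1 .\tag{3}$$

We regulate the ultraviolet by multiplying $\widehat G$ by two Pauli-Villars factors $M_n^2/(\sigma+M_n^2)$. Then $G$ is continuous, even on the light cone. At large $|z|$ it is still $-L+O(1/z)$, with the constant in $L$ shifted by $O(M_n^{-2})$. The all-orders statements hold at any value of the cutoff, which we remove in Section V.

Integrating out $\chi$ defines the zero-mode potential and a one-dimensional average,

$$e^{-U(x)}\propto\int\!\mathcal D\chi\,e^{-S},\qquad \langle h\rangle\equiv\frac{\int dx\,e^{-U}h}{\int dx\,e^{-U}} .\tag{4}$$

Adjoints refer to this average. We write

$$\partial^\dagger=-\partial+U',\qquad \mathcal L=\partial^\dagger\partial,\qquad u=U'',\quad v=U''',\quad w=U'''',\tag{5}$$

and record the elementary identities

$$\partial\partial^\dagger=\mathcal L+u,\qquad \mathcal L(u^2)=2u\,\mathcal Lu-2v^2,\qquad (\partial^\dagger)^2w=\mathcal L^2u-\tfrac12\mathcal L(u^2).\tag{6}$$

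For power counting, we take $U_0$ and all observables to be polynomials in $\sqrt\epsilon\,x$. The potential has even degree and a positive leading coefficient, and its counterterms are of higher order in $\epsilon$. For $\lambda\phi^4$ theory this means $\epsilon\sim\sqrt\lambda$ and $|m^2|\lesssim\sqrt\lambda$.

Each $\chi$ line puts two derivatives on the vertices, so a graph with $P$ lines is of order $\epsilon^P$. The N$^k$LL tower consists of the terms $\epsilon^PL^{P-k}$. All series in $\epsilon$ are formal. "Differential operator" will mean one of finite order, with polynomial coefficients, at each power of $\epsilon$.

## III. All Logs to All Orders

Let $K[f,g]$ be the two-point function of $f(\varphi)$ and $g(\varphi)$ at large $z$, dropping terms that fall as a power of $z$. Our general result is the following.

> *Theorem: There are a function $D(x)=1+O(\epsilon)$, polynomial at each order, and a differential operator $T=1+O(\epsilon)$ such that, to all orders in $\epsilon$,*
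> $$K[f,g]=\big\langle\,Tg\;\,e^{-L\,\partial^\dagger D\partial}\;Tf\,\big\rangle .\tag{7}$$
> *In the infrared-regulated state of Ref. [3], coincident expectation values are, up to exponentially decaying terms,*
> $$\langle f(\varphi)\rangle_{\rm QFT}(t)=\int dx\;p(x,t)\,(Tf)(x).\tag{8}$$
> *Here $p$ is independent of $f$, solves Eq. (1), and starts from $\delta(x)+O(\epsilon)$.*

We first show that the logs exponentiate, and then that the exponent can be reduced to second order.

### A. Long Lines and Short Lines

Embed the sphere as $(\kappa\cos\theta,\kappa\sin\theta,\mathbf y)$, with $\kappa=\sqrt{1-\mathbf y^2}$. The measure is uniform in $\theta$ and in the unit ball of $\mathbf y$, and

$$z_{ij}=\tfrac12\big[1-\mathbf y_i\cdot\mathbf y_j-\kappa_i\kappa_j\cos(\theta_i-\theta_j)\big].\tag{9}$$

Put both operators at $\mathbf y=0$, with $g$ at $\theta=\pi$ and $f$ at $\theta=it$. Then $z=\cosh^2(t/2)$, so $L=t+\text{const}$ at large $t$.

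The propagator is analytic for $0<{\rm Re}(\theta_i-\theta_j)<2\pi$ and continuous up to the boundary. The continued correlator is therefore obtained by integrating every vertex along the contour $it\to0\to2\pi\to2\pi+it$, as in [14]. We write $\theta_j=\tau_j+it_j$. We call the two vertical pieces the *legs* and the horizontal piece the *circle*.

For a point $i$ on a leg and any point $j$ with $t_j<t_i$, Eq. (9) gives

$$z_{ij}=\frac{e^{i(\tau_j-\pi)}}{4X_{ij}}+O(1),\qquad X_{ij}\equiv\frac{e^{-(t_i-t_j)}}{\kappa_i\kappa_j}.$$

The phase depends only on the earlier point, as contour ordering requires. This suggests the split

$$G_{ij}=-(t_i-t_j)+\alpha_i+\alpha_j-i(\tau_j-\pi)+S_{ij},\qquad \alpha_i=-\log\kappa_i+\text{const},\tag{10}$$

with the constant chosen so that $S_{ij}\to0$ as $X_{ij}\to0$. For small $X$ we have $S=O(X)$. Otherwise $z$ is bounded, and so is $G$, giving $S=O(1+|\log X|)$. Hence, for any $0<\nu\le1$,

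$$|S_{ij}|\le C_\nu\,X_{ij}^{\,\nu}.\tag{11}$$

We call $S_{ij}$ a *short line*. If both points are on the circle we set $S_{ij}=G_{ij}$.

Absorb self-contractions into the operators and into a normal-ordered potential $W$. Let $a_i$ be $\partial_x$ acting only on the function at point $i$. Wick's theorem then supplies the factor $\exp\sum_{i<j}a_ia_jG_{ij}$.

At each order in $\epsilon$ the integrand is a polynomial times $e^{-W(x)}$, so total derivatives drop out and $\sum_ia_i=0$. Let $Q(t')$ be the sum of the $a_i$ with $t_i>t'$. The remaining $a_i$ then sum to $-Q(t')$. Counting $f$ among the leg points,

$$\begin{aligned}\sum_{i<j}a_ia_j(G_{ij}-S_{ij})={}&\int_0^tdt'\,Q(t')^2-\sum_{\rm legs}\big[\alpha_ja_j^2+i(\tau_j-\pi)\,a_jQ(t_j)\big]\\&+Q(0)\sum_{\rm circle}a_j\big[\alpha_j-i(\tau_j-\pi)\big].\end{aligned}\tag{12}$$

This expression is local in time. Read a graph from $t$ down to $0$, and keep track of one function of $x$, the product of everything above the current time. On this function $Q$ acts as $\partial$. Between vertices it evolves with the heat kernel, and each vertex acts on it as a differential operator.

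A leg vertex with no short line has weight $\pm i\,dt_j/2\pi$ on the two legs. Their sum, before averaging over $\mathbf y$, is

$$-\frac{dt_j}{\pi}\,e^{-\alpha_ja_j^2}\sin(\pi a_jQ)\,W=-dt_j\,W'\partial+O(\epsilon^2).$$

This is Starobinsky's drift. Since such vertices and short lines each cost a power of $\epsilon$, only finitely many leg vertices occur at any order.

### B. Exponentiation

Expand in short lines, and cut each graph at all times that no short line straddles. The graph falls into *blocks* joined by heat kernels. The top block contains $f$, the bottom block contains the circle, and an isolated vertex is a block of zero duration.

The short lines of a block cover its whole duration $t_b$. By Eq. (11) the block is bounded by $e^{-\nu t_b}$ times a polynomial in $t_b$. For a graph of order $\epsilon^P$, choose $\nu=1/(P+1)$. Each vertex then carries at worst $\kappa^{-1}$ times powers of $\log\kappa$. This is integrable at the horizon, where $d^3y\propto\kappa\,d\kappa$.

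The Laplace transforms of the blocks with respect to $t_b$ are therefore regular at $s=0$. Call them $Y(s)=1+O(\epsilon)$ for the top, $\Sigma(s)=O(\epsilon)$ for the middle, and $B(s)$ for the bottom. The first two are differential operators, and $B$ is a linear functional that depends on $g$. Summing over chains of blocks, the Laplace transform of the correlator is

$$B(s)\,\big[s-\partial^2-\Sigma(s)\big]^{-1}\,Y(s)\,f+\text{regular},\tag{13}$$

where the regular term comes from graphs that form a single block. At each order in $\epsilon$, the correlator is a finite sum of convolutions of polynomials with decaying functions. Its non-decaying part is thus given by the pole at $s=0$.

Write $\Sigma(s)=\sum_n\Sigma_ns^n$, and define $\Gamma_0=O(\epsilon)$ by iterating

$$\Gamma_0=-\partial^2-\sum_n\Sigma_n(-\Gamma_0)^n .$$

Since $s^n-(-\Gamma_0)^n$ is divisible by $s+\Gamma_0$,

$$s-\partial^2-\Sigma(s)=Z(s)\,(s+\Gamma_0),\tag{14}$$

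with $Z=1+O(\epsilon)$ regular at $s=0$.

The same divisibility lets us replace each power of $s$ in $B(s)$ and in $Z(s)^{-1}Y(s)$ by a power of $-\Gamma_0$ placed next to $(s+\Gamma_0)^{-1}$. This changes only regular terms. The pole then gives $B_*e^{-t\Gamma_0}Y_*f$, with $Y_*=1+O(\epsilon)$ invertible.

Set $\Gamma=Y_*^{-1}\Gamma_0Y_*$, absorb the constant $L-t$, and integrate all derivatives off $g$. We obtain

$$K[f,g]=\big\langle g\;\mathcal N e^{-L\Gamma}f\big\rangle ,\tag{15}$$

with $\mathcal N=1+O(\epsilon)$ a differential operator. All the logs are thus fixed by the constant term $\mathcal N$ and the single-log term $\mathcal M\equiv\mathcal N\Gamma$.

### C. Two Derivatives Suffice

Let $(Rf)(x)$ be the average of $f(\varphi)$ over $\chi$ at fixed $x$. Then $R=1+O(\epsilon)$ and $R\,1=1$. From now on we label each operator by $Rf$ instead of $f$, which preserves the form of Eq. (15).

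In this basis, $K$ is $\langle fg\rangle$ plus the average of the covariance at fixed $x$. The covariance vanishes if either operator is constant. Also, $K$ is real and symmetric in $f$ and $g$. Therefore

$$\mathcal N=1+\partial^\dagger n\,\partial,\qquad \mathcal M=\partial^\dagger m\,\partial,\tag{16}$$

with $n$ and $m$ real symmetric differential operators. The one-line graph gives $m=1+O(\epsilon)$.

The binomial series for $\mathcal N^{-1/2}$ is again of the form $1+\partial^\dagger(\cdots)\partial$. It follows that

$$\mathcal N^{1/2}\,\Gamma\,\mathcal N^{-1/2}=\mathcal N^{-1/2}\mathcal M\,\mathcal N^{-1/2}=\partial^\dagger A\,\partial,$$

with $A=1+O(\epsilon)$ symmetric. It remains to turn $A$ into a function.

Suppose $A$ is a function up to terms of order $\epsilon^k$. A real symmetric operator has even order, so the highest derivative at order $\epsilon^k$ is some $h(x)\,\partial^{2j}$. If $j\ge1$, choose a polynomial $q$ with $q'=h/2$, and let $\Theta$ be the antisymmetric part of $q\,\partial^{2j-1}$. Then $\mathcal O=\exp(\partial^\dagger\Theta\,\partial)=1+O(\epsilon^k)$ is orthogonal, and

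$$\mathcal O^{-1}\,\partial^\dagger A\partial\;\mathcal O=\partial^\dagger\Big(A+[\partial\partial^\dagger,\Theta]+O(\epsilon^{k+1})\Big)\partial .\tag{17}$$

The commutator begins with $-2q'\partial^{2j}$, which cancels $h\,\partial^{2j}$. What remains is symmetric, and so has order at most $2j-2$. After $j$ such steps, $A$ is a function up to terms of order $\epsilon^{k+1}$.

Induction on $k$ gives $A\to D(x)$. This proves Eq. (7), with $T=\mathcal O_{\rm tot}^{-1}\,\mathcal N^{1/2}R$, where $\mathcal O_{\rm tot}$ is the product of all the $\mathcal O$'s.

### D. Starting at a Finite Time

In our units, the position-space Wightman function of Ref. [3], in which powers of the infrared cutoff are dropped, is

$$G_{ij}+\mathsf t_i+\mathsf t_j+\text{const}.$$

Here $\mathsf t_i=t_i+\log\kappa_i$ is planar time, and the interactions act for $\mathsf t>0$. There is no circle and no zero-mode integral, and the vertex functions are evaluated at $x=0$. By causality, we may restrict all vertices to the static patch of $f$.

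Insert Eq. (10) and use $\mathsf t_i=t_i-\alpha_i+\text{const}$. A line from $i$ to an earlier point $j$ becomes $2t_j-i(\tau_j-\pi)+S_{ij}+\text{const}$. A self-contraction gains $2t_j-2\alpha_j$ and the same constant. The long parts then sum to the first line of Eq. (12), plus a multiple of $Q(0)^2$.

The condition $\mathsf t_i>0$ can be written as one minus a step function. That step function is bounded by $(e^{-t_i}/\kappa_i)^\nu$, so it acts as a short line from $i$ to the bottom block.

Thus $Y$ and $\Sigma$ are unchanged, and only $B$ is different. At each order it evaluates finitely many derivatives at $x=0$. Since $T\Gamma T^{-1}=\partial^\dagger D\partial$, this gives Eq. (8), and Eq. (1) is the transposed evolution. The proof is complete.

## IV. Subleading Logs Stay Subleading

Let $\hat L=\epsilon L$, and expand Eq. (7) at fixed $\hat L$ as $K=\sum_k\epsilon^kK_k(\hat L)$. The Taylor series of $K_k$ is the N$^k$LL tower. As at LL, we take the solution of the evolution equation to define its sum.

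Write $\partial^\dagger D\partial=\epsilon(\mathcal L_0+\epsilon\mathcal L_1+\cdots)$ in the variable $\sqrt\epsilon\,x$. Every $\mathcal L_j$ annihilates constants. The leading operator $\mathcal L_0$ is conjugate to a Schrödinger operator with a confining polynomial potential [2], so it has a gap $\Lambda_1>0$ above the constants.

For such an operator, the norms $\|\mathcal L_0^nh\|$ define the Schwartz topology on $e^{-U_0/2}h$. Differential operators with polynomial coefficients are continuous in this topology. Modulo constants, $e^{-\hat L\mathcal L_0}$ contracts each of the norms by $e^{-\Lambda_1\hat L}$.

The Dyson series expresses $dK_k/d\hat L$ as a finite sum of terms with at most $k$ time integrals. In each term, every evolution factor has an $\mathcal L_j$ immediately to its left, which removes its constant part. Hence

$$\Big|\frac{dK_k}{d\hat L}\Big|\le C_k\,(1+\hat L)^k\,e^{-\Lambda_1\hat L}.\tag{18}$$

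The same argument applies to Eq. (8). Each resummed tower is therefore $O(\epsilon^k)$ uniformly in time and has a finite late-time limit. This answers the question left open in [3] at every order, in agreement with the expectations of [4–7].

## V. The Diffusion Function at N³LL

We will show that, when the cutoff is removed at fixed $U$,

$$D=1+\frac u3+\Big[\frac29u^2+c_1\,\mathcal Lu\Big]+\Big[\frac5{27}u^3+c_2\,v^2+c_3\,\mathcal L(u^2)+c_4\,\mathcal L^2u\Big]+O(\epsilon^4).\tag{19}$$

The two brackets are the NNLL and N³LL terms. With $\zeta_n=\zeta(n)$,

$$\begin{aligned}c_1&=\tfrac{41}{36}-\zeta_2,&\qquad c_2&=\tfrac{1063}{324}-\tfrac52\zeta_2-\zeta_3,\\ c_3&=\tfrac{349}{162}-\tfrac23\zeta_2-\zeta_3,& c_4&=\tfrac{569}{648}-\tfrac16\zeta_2-\tfrac12\zeta_3.\end{aligned}\tag{20}$$

Since $\mathcal M$ starts at one line, we need $\mathcal M$ through four lines, and $\mathcal N$ and $U$ through three.

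### A. The Graphs

Let $*$ denote convolution and $G_n$ the $n$-fold convolution of $G$. Define

$$I_2=\int G^2,\qquad I_3=\int G\,G_2,\qquad J=\int G^3 .$$

Normal ordering removes self-contractions. A graph also vanishes if cutting one line detaches a piece containing neither operator, because $\int G=0$.

Let $a$ and $b$ be derivatives acting on $f$ and $g$. At fixed $x$, the correlator is $e^{\omega(a)+\omega(b)+C(a,b)}fg$. Here $\omega$ collects the connected graphs attached to one operator, and $C$ those attached to both. Through three lines,

$$\begin{aligned}U&=W-\tfrac14I_2W''^2+\tfrac16I_3W''^3-\tfrac1{12}JW'''^2,\\ \omega(a)&=\tfrac12a^2(-I_2u+I_3u^2)-\tfrac16a^3Jv .\end{aligned}\tag{21}$$

Through four lines, $C$ is given by the following expression, ignoring the bars for the moment:

$$\begin{aligned}C={}&ab\Big[G-uG_2+u^2G_3-u^3G_4+\tfrac12v^2\,\overline{G^2}*G_2\Big]\\&-\tfrac12(a^2b+ab^2)\,v\Big[\overline{G^2}*G-u\,\overline{G^2}*G_2-2u\,\overline{GG_2}*G\Big]\\&-\tfrac16(a^3b+ab^3)\,w\;\overline{G^3}*G-\tfrac14a^2b^2\,w\;\overline{G^2}*\overline{G^2}.\end{aligned}\tag{22}$$

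A bar means $\overline F=F-\delta\int F$, a subtraction at $\ell=0$. The bars account exactly for two further effects.

First, the two-line graph really has the vertex $W''=u+\frac12I_2(v^2+uw)$, and there is a tadpole graph $\frac12ab\,uwI_2G_2$. The $uw$ terms cancel, and the $v^2$ term supplies the bar in the first line.

Second, we pass to the basis $Rf$ of Section III C. This removes $e^{\omega(a)}$, except that $a$ now also acts on the $x$-dependence of $\omega$. With $E=e^C$, the Leibniz rule compensates for this by adding $-E_a\omega_x-\frac12E_{aa}\omega_{xx}$, where subscripts denote derivatives. Through four lines the addition is

$$\tfrac12a^2b\,vI_2\,(G+abG^2-uG_2)-a^2b\,uvI_3G+\tfrac16a^3b\,wJG+\tfrac14a^2b^2wI_2G^2 ,$$

plus the same with $a\leftrightarrow b$. At separated points these are precisely the remaining bars in $e^C$. Thus $K=\langle e^Cfg\rangle$, with $C$ as written in Eq. (22).

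The subtractions make every graph finite except $\overline{G^3}*G$. Its divergence is proportional to $\nabla^2G$, which is a constant at separated points. That constant affects only the four-line term of $\mathcal N$, which we do not need. We can now remove the cutoff.

### B. Their Large-Distance Limits

At separated points, $F_1=\overline F*G$ obeys $-\frac13\nabla^2F_1=F$. At large $z$ the operator $-\frac13\nabla^2$ becomes $\partial_L+\frac13\partial_L^2$, so

$$\partial_LF_1=\big(1-\tfrac13\partial_L+\tfrac19\partial_L^2-\tfrac1{27}\partial_L^3+\cdots\big)F .$$

Starting from $G\to-L$, this gives

$$\begin{aligned}G_2&\to-k_2+\tfrac13L-\tfrac12L^2,\\ G_3&\to k_3-(\tfrac29+k_2)L+\tfrac13L^2-\tfrac16L^3,\\ \overline{G^2}*G&\to\beta+\tfrac29L-\tfrac13L^2+\tfrac13L^3 .\end{aligned}\tag{23}$$

The three integration constants are computed in Appendix A:

$$k_2=2\zeta_2-\tfrac{37}{18},\qquad k_3=2\zeta_3+\tfrac43\zeta_2-\tfrac{328}{81},\qquad \beta=3\zeta_2-\tfrac{130}{81}.\tag{24}$$

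For the four-line graphs we need only the slope at $L=0$. Let $\rho\equiv\frac13k_2-k_3-\beta$.

| Graph | Slope at $L=0$ |
|---|---|
| $G_4$ | $\frac5{27}+\frac13k_2+k_3$ |
| $\overline{G^2}*G_2$ | $\beta-\frac29$ |
| $\overline{GG_2}*G$ | $-\frac5{27}-\frac13k_2$ |
| $\overline{G^3}*G$ | $\frac29$ |
| $\overline{G^2}*\overline{G^2}$ | $\frac8{27}+4\rho$ |

The first four entries follow from the rule above, and the last is derived in Appendix A.

Write $C\to C_0-C_1L+O(L^2)$, and define $d(u)=1+\frac13u+\frac29u^2+\frac5{27}u^3$. Then

$$\begin{aligned}C_0={}&ab\,(k_2u+k_3u^2)-\tfrac12\beta v\,(a^2b+ab^2),\\ C_1={}&ab\Big[d(u)+k_2u^2+(k_3+\tfrac13k_2)u^3+(\tfrac19-\tfrac12\beta)v^2\Big]\\&+\tfrac12(a^2b+ab^2)\,v\Big[\tfrac29+\big(\tfrac{16}{27}+\tfrac23k_2-\beta\big)u\Big]\\&+\tfrac1{27}(a^3b+ab^3)\,w+\big(\tfrac2{27}+\rho\big)a^2b^2w .\end{aligned}\tag{25}$$

### C. Reduction to Fokker-Planck Form

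To the required order, $\mathcal N$ and $\mathcal M$ are the quadratic forms with symbols $1+C_0$ and $C_1(1+C_0)$. We set $g=f$ and integrate by parts, using

$$2f'f''=(f'^2)',\qquad 2f''f'''=(f''^2)',\qquad 2f'f'''=(f'^2)''-2f''^2,$$

together with Eq. (6). In the notation of Eq. (16), the result is

$$n=k_2u+k_3u^2-\tfrac12\beta\,\mathcal Lu,\qquad m=m_0+\partial^\dagger(\tilde n+\rho w)\,\partial,\qquad \tilde n\equiv(1+\tfrac13u)\,n,\tag{26}$$

where

$$\begin{aligned}m_0={}&d(u)+k_2u^2+(k_3+\tfrac13k_2)u^3+(\tfrac19-\tfrac12\beta)v^2\\&+\tfrac19\mathcal Lu+\big(\tfrac7{54}+\tfrac16k_2-\tfrac14\beta\big)\mathcal L(u^2)+\tfrac1{27}\mathcal L^2u .\end{aligned}$$

Next we apply $\mathcal N^{-1/2}=1-\frac12\partial^\dagger n\partial+O(\epsilon^4)$ on both sides of $\mathcal M$. This subtracts from $\langle f\mathcal Mf\rangle$ the quantity

$$\big\langle(1+\tfrac13u)f'\,(\mathcal L+u)(nf')\big\rangle=\Big\langle\tilde nf''^2+\big[\tfrac12\mathcal L\tilde n+u\tilde n+\tfrac13k_2v^2\big]f'^2\Big\rangle .$$

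Using Eq. (6) once more, we are left with

$$\begin{aligned}A={}&d(u)+(\tfrac19-\tfrac12k_2)\,\mathcal Lu+(\tfrac19-\tfrac13k_2)\,v^2\\&+(\tfrac7{54}-\tfrac12k_3)\,\mathcal L(u^2)+(\tfrac1{27}+\tfrac14\beta)\,\mathcal L^2u+\rho\;\partial^\dagger w\,\partial .\end{aligned}\tag{27}$$

Only the last term contains derivatives. For the antisymmetric operator $\Theta_0=v\,\partial-\frac12(\mathcal Lu)$, direct computation gives

$$[\partial\partial^\dagger,\Theta_0]=2\,\partial^\dagger w\,\partial-v^2-\tfrac12\mathcal L^2u .\tag{28}$$

One step of Eq. (17) with $\Theta=-\frac12\rho\,\Theta_0$ therefore replaces $\partial^\dagger w\partial$ by $\frac12v^2+\frac14\mathcal L^2u$. This yields Eq. (19), with

$$\begin{aligned}c_1&=\tfrac19-\tfrac12k_2,&\qquad c_2&=\tfrac19-\tfrac16k_2-\tfrac12k_3-\tfrac12\beta,\\ c_3&=\tfrac7{54}-\tfrac12k_3,& c_4&=\tfrac1{27}+\tfrac1{12}k_2-\tfrac14k_3 .\end{aligned}\tag{29}$$

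Substituting Eq. (24) gives Eq. (20).

We have also obtained the operator map,

$$T=\big[1+\tfrac12\partial^\dagger(n+\rho\,\Theta_0)\,\partial\big]R+O(\epsilon^4).$$

For the field itself $Rx=x$. Its N³LL two-point function, including the amplitudes, is therefore Eq. (7) with

$$Tx=x+\tfrac12\,\partial^\dagger\Big[k_2u+k_3u^2+\big(\tfrac12k_3-\tfrac16k_2\big)\mathcal Lu\Big].\tag{30}$$

### D. The Quartic Theory

For $\lambda\phi^4$ theory, define the renormalized parameters $m_s^2$ and $\lambda_s$ as the Taylor coefficients of $U$. By Eq. (21), the only other term through N³LL is finite. Restoring $H$,

$$U=\frac{8\pi^2}{3H^4}\left[\frac12m_s^2\phi^2+\frac{\lambda_s}{4!}\phi^4+\frac{I_3}{3456\pi^2}\,\frac{\lambda_s^3\phi^6}{H^2}\right],\qquad I_3=2\zeta_3+\frac{23}{54}.\tag{31}$$

Take $m_s=0$ for brevity. To the accuracy needed, $u=\lambda_s\phi^2/6H^2$ and $w=\lambda_s/24\pi^2$. Then $v^2=2wu$ and $\mathcal Lu=\frac23u^2-w$, and Eq. (19) becomes

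$$\begin{aligned}D={}&1+\frac u3+\Big(\frac{53}{54}-\frac{\pi^2}9\Big)u^2+\Big(\frac{\pi^2}6-\frac{41}{36}\Big)w\\&+\Big(\frac{2798}{729}-\frac{14\pi^2}{81}-\frac{16}9\zeta_3\Big)u^3+\Big(6\zeta_3-\frac{\pi^2}{18}-\frac{800}{81}\Big)wu .\end{aligned}\tag{32}$$

The relaxation exponents are the eigenvalues of $\partial^\dagger D\partial$, expanded about those of [2]. Eqs. (31) and (32) fix all of them through order $\lambda^2$, the leading order being $\lambda^{1/2}$.

## VI. Conclusion & Discussion

Resumming the subleading logs requires no new kind of equation. A Kramers-Moyal term such as that of [7] does affect the spectrum, but a change of operator basis moves its effect into $D$.

One can even recover Starobinsky's equation literally. In the coordinate $\int dx/\sqrt D$, the diffusion is constant and the potential is $U-\frac12\log D$. At NLL this gives the drift $V'/3H+V'V''/27H^3$, up to a term proportional to $V'''$ that renormalizes the potential. This is the known correction [4,5].

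The price is that $T$ does not respect products. Thus $p$ is not the distribution of a smeared field, and correlators at three or more separated points need further matching. For the same reason, the detailed balance of Eq. (1) makes no claim about the reduced density matrix of the long modes, whose failure of detailed balance is discussed in [15].

Our results have other limits. They hold order by order in $\epsilon$ and do not describe the far tails, where $V''\sim H^2$. We have shown that $D$ is cutoff independent only through the order computed. We have not evaluated the corrections to the initial distribution in Eq. (8), and we have not translated to the operator bases of [7,8] for a term-by-term comparison. Finally, the step $q'=h/2$ in Section III C relies on there being one field. With several light fields, some higher derivatives may be irremovable, and it would be interesting to find the first of them.

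## Appendix A: The Constants

**Chains.** The full propagator at constant $U''=r$ has coefficients $1/(\sigma+r)$ for all $\ell\ge0$. With $r=\Delta(1-\Delta/3)$, it is [16]

$$\mathcal G=\tfrac12\Gamma(\Delta)\Gamma(3-\Delta)\,{}_2F_1(\Delta,3-\Delta;2;1-z)\;\to\;\frac{k(\Delta)}r\,e^{-\Delta L},\tag{A1}$$

where

$$k(\Delta)=\Big(1-\frac\Delta3\Big)\frac{\Gamma(1+\Delta)\,\Gamma(3-2\Delta)}{2\,\Gamma(2-\Delta)}\,e^{7\Delta/3}.$$

Expanding the Gamma functions,

$$\log k=\big(2\zeta_2-\tfrac{37}{18}\big)\Delta^2+\big(2\zeta_3-\tfrac{217}{81}\big)\Delta^3+\cdots .$$

Since $\Delta=r\,d(r)+O(r^5)$, we have $k=1+k_2r^2+k_3r^3+\cdots$, with $k_2$ and $k_3$ as in Eq. (24). Comparing with $\mathcal G=1/r+G-rG_2+r^2G_3-\cdots$ gives the first two constants in Eq. (23).

**The bubble.** The measure on the sphere is $6z(1-z)\,dz$, and the harmonic coefficients of a power are

$$\widehat{z^{-c}}=\frac{6\,\Gamma(2-c)\,\Gamma(\ell+c)}{\Gamma(c)\,\Gamma(\ell+4-c)} .$$

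We apply this to $G^2=1/4z^2-L/z+L^2$ by expanding about $c=2,1,0$. Let $\mathsf H=\psi(\ell+2)+\gamma_E$. Dropping an $\ell$-independent divergence, the three terms give, for $\ell\geq1$,

$$-3\mathsf H,\qquad \frac6{3\sigma+2}\Big[2\mathsf H-\frac1{3\sigma+2}-\frac73\Big],\qquad \frac4{\sigma(3\sigma+2)}\Big[2\mathsf H-\frac1{3\sigma+2}-\frac1\sigma-\frac{10}3\Big].$$

At $\ell=0$ they give $-3$, $-\frac52$ and $\int L^2=\frac{47}{18}$. The coefficients of $\overline{G^2}$ for $\ell\geq 1$ are therefore

$$\Big(\frac4\sigma-3\Big)\mathsf H-\frac2{\sigma^2}-\frac{14}{3\sigma}+\frac{26}9=-\frac2{\sigma^2}-\frac2{3\sigma}+2k_2+b_1\sigma+\cdots .\tag{A2}$$

The expansion uses $\mathsf H=1+(\zeta_2-1)\ell-(\zeta_3-1)\ell^2+\cdots$ and $\ell=\sigma-\sigma^2/3+\cdots$. It gives

$$b_1=\tfrac{25}3-\tfrac{13}3\zeta_2-4\zeta_3 .$$

Consider a function with zero mean whose $\ell\ge1$ coefficients are analytic and polynomially bounded for ${\rm Re}\,\ell>-1$, apart from a pole at $\ell=0$. Let their Laurent series be $\sum_nF^{[n]}\sigma^{-n}$. Its large-$z$ limit is then

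$$\sum_{n\ge1}F^{[n]}G_n-F^{[0]}.$$

Indeed, after subtracting this, the coefficients for all $\ell\ge0$ are given by one function with no pole in that half-plane. The Watson-Sommerfeld transform [17] shows that such a remainder decays.

Dividing Eq. (A2) by $\sigma$ gives $\beta=-2k_3+\frac23k_2-b_1$, which is the value in Eq. (24). Squaring it gives

$$\overline{G^2}*\overline{G^2}\to4G_4+\tfrac83G_3+\big(\tfrac49-8k_2\big)G_2-\big(\tfrac83k_2+4b_1\big)G+\text{const}.$$

The slope at $L=0$ is $\frac8{27}-\frac43k_2+4k_3+4b_1=\frac8{27}+4\rho$.

**The triangle.** By partial fractions,

$$I_3=\sum_{\ell\ge1}\frac{(\ell+1)(\ell+2)(2\ell+3)}{6\,\sigma^3}=2\zeta_3+\frac{23}{54}.$$

## Appendix B: Cross-Examining the Result

Near a minimum of $U$, the exponents can also be found in ordinary massive perturbation theory. That calculation shares only $k(\Delta)$ and $b_1$ with Section V.

**First order in any even interaction.** Let $h_n$ be the monic Hermite polynomials of variance $1/r$, and take $U=\frac12rx^2+\lambda_j\,h_{2j}/(2j)!$. To first order this is the interaction $\lambda_j:\!\varphi^{2j}\!:/(2j)!$, normal ordered with $\mathcal G$.

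The two-point function of $:\!\varphi^j\!:$ has coefficients $j!\,\widehat{\mathcal G^j}-\lambda_j(\widehat{\mathcal G^j})^2$. By Eq. (A1), $\widehat{\mathcal G^j}$ has a pole $\mathcal R_j/(\sigma+r_j)$, with

$$r_j=j\Delta\Big(1-\frac{j\Delta}3\Big),\qquad \mathcal R_j=\frac{r_j\,k(\Delta)^j}{r^j\,k(j\Delta)} .$$

The pole moves by $\delta r_j=\lambda_j\mathcal R_j/j!$. In units of $\lambda_j\,jr/(j!\,r^j)$, the $j$th exponent therefore shifts by

$$\frac\Delta r\;\frac{k(\Delta)^j}{k(j\Delta)}\;\frac{1-j\Delta/3}{1-2j\Delta/3}.$$

In the same units, varying the Rayleigh quotient $\langle Dh_j'^2\rangle/\langle h_j^2\rangle$ with Eq. (19) gives

$$d(r)+jr\Big[d'(r)+2(j-1)\,r\,(c_1+2c_3r)+4(j-1)^2r^2c_4\Big].$$

Through order $r^3$, both expressions equal

$$\begin{aligned}d(r)&+j\Big[\tfrac13r+(\tfrac29+k_2)r^2+(\tfrac5{27}+\tfrac13k_2+k_3)r^3\Big]\\&+j^2\Big[(\tfrac29-k_2)r^2+(\tfrac29-\tfrac23k_2)r^3\Big]+j^3\big(\tfrac4{27}+\tfrac13k_2-k_3\big)r^3 .\end{aligned}$$

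This holds for every $j$, and it overdetermines $c_1$, $c_3$ and $c_4$.

**Second order in a cubic interaction.** Take $U=\frac12rx^2+\frac16vx^3$ near the minimum. At one loop, the pole of the propagator satisfies

$$\sigma+r=\frac{v^2}{r^2}+\frac{v^2}2\Big[\widehat{\mathcal G^2}(\sigma)-\widehat{\mathcal G^2}(0)\Big].$$

The first term on the right is the sum of the zero-mode tadpole and bubble, which are not contained in $U$. For small $\sigma$ and $r$, the bracket is the subtracted pole at $\sigma=-r_2$ plus $b_1\sigma$. Setting $\sigma=-r$, the lowest exponent shifts by $-v^2/2r^2$ times

$$\frac{d\Delta}{dr}\left[2+\frac{k(\Delta)^2}{k(2\Delta)}\,\frac{1-\Delta/3}{1-\Delta}-b_1r^3+O(r^4)\right].$$

On the Fokker-Planck side, write Eq. (19) as $D=d+v\pi_1x+v^2(\pi_0+\pi_2x^2)$, with $d=d(r)$. With $c_5=2c_3+c_4$,

$$\pi_0=c_2-c_5,\qquad \pi_1=d'+c_1r+c_5r^2,\qquad \pi_2=\tfrac12\big(d''+c_1+3c_5r\big).$$

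Solving for the eigenfunction with a cubic polynomial gives, in the same units,

$$3d+5r\pi_1+4r^2\pi_1^2/d-2r^2\pi_2-2r^3\pi_0 .$$

Both expressions equal

$$3+\tfrac83r+\big(\tfrac{10}3-2k_2\big)r^2+\big(\tfrac{122}{27}-\tfrac23k_2-4k_3+\beta\big)r^3+O(r^4).$$

This confirms $c_2$.

**A double log.** For $f=g=x$, Eq. (22) gives directly

$$\partial_L^2K\big|_{L=0}=\big\langle u+\tfrac23u^2+(\tfrac59+k_2)u^3+\tfrac13v^2\big\rangle .$$

The theorem predicts $\langle F(\mathcal L+u)F\rangle$, where

$$F=D\,(Tx)'=1+\tfrac13u+(\tfrac29+\tfrac12k_2)u^2+\tfrac19\mathcal Lu+\cdots .$$

The two agree, although no double log was used to find $D$ or $T$.

## Appendix C: Restoring Minimal Subtraction

Set $H=1$ and let $\mathsf L=\log\mu^2+2\gamma_E$. With covariant $\overline{\rm MS}$ counterterms, the coincident propagator [16] of a field of mass $m$ is

$$16\pi^2\langle\phi^2\rangle=(m^2-2)\big[\psi(\Delta)+\psi(3-\Delta)-1-\log\mu^2\big]-\tfrac23 ,$$

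where $m^2=\Delta(3-\Delta)$ includes any curvature coupling. Subtracting the zero mode, $6/m^2$, leaves

$$2\mathsf L-\tfrac{16}3-\big(\mathsf L+\tfrac2{27}\big)m^2+O(m^4).$$

The one-loop correction to $V'$ is $V'''/32\pi^2$ times this expression, evaluated at $m^2\to V''$. Hence

$$m_s^2=m^2+\frac\lambda{16\pi^2}\Big[\mathsf L-\frac83-\frac{m^2}2\Big(\mathsf L+\frac2{27}\Big)\Big],\qquad \lambda_s=\lambda-\frac{3\lambda^2}{32\pi^2}\Big(\mathsf L+\frac2{27}\Big).$$

Both are independent of $\mu$ under the standard one-loop running. These relations suffice at NNLL. Converting the N³LL result to $\overline{\rm MS}$ also requires the two-loop constant in $m_s^2$, which we have not computed. Eqs. (19), (31) and (32) do not depend on it.
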